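# Having a distal expansion is not a Borel property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which NIP theories have a distal expansion? The only obstruction known so far was failure of the strong Erdős–Hajnal property. We construct an ω-stable, one-based graph with no distal expansion, although each of its definable relations is a pullback of a relation definable in a distal structure. We then show that the theories of graphs with a distal expansion form a complete analytic set. So no Borel criterion exists, even for ω-stable one-based theories. The obstruction comes from a conflict between characteristics 2 and 3. It also gives a strongly minimal theory that interprets no infinite field and has no distal expansion.

## 1. Introduction

Distal theories, introduced by Simon [Si13], are the purely unstable NIP theories. Distality does not pass to reducts, but many of its combinatorial consequences do. Boxall and Kestner [BK] proved that the canonical NIP expansion cannot create distality: $\mathrm{Th}(M^{Sh})$ is distal if and only if $\mathrm{Th}(M)$ is. This leaves the general question, posed in [ACGZ] and [To1, Question 1.1]:

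> Which NIP theories have a distal expansion?

**Previous results.** Distal expansions exist for vector spaces over $\mathbb F_p$, differentially closed fields of characteristic 0 and many valued fields [ACGZ], and for all ordered abelian groups [Ok].

In the other direction, Chernikov and Starchenko [CSt18] proved that reducts of distal structures have the strong Erdős–Hajnal property. They deduced that $\mathrm{ACF}_p$ has no distal expansion for $p>0$. The property also fails for some nowhere dense graph classes [JNOS], and Chernikov and Westhead [CW] developed a higher-arity version. As noted in [To1], its failure has been the only known way to show that an NIP theory has no distal expansion.

This method cannot apply to one-based theories. They have the strong Erdős–Hajnal property, and even distal cell decompositions, which need not be definable [CSt26]. A single relation can satisfy the distal regularity lemma without being definable in a distal structure [To2]. Tong [To3, Problem 5.24, case $k=1$] asks whether this can happen when the relation generates an NIP structure.

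**New results.** Following Walsberg [Ws], call $M$ *locally trace definable* in $D$ if for every definable $X\subseteq M^m$ there are a map $g$ from $M$ to a finite product of sorts of $D$, and a $D$-definable relation $X'$, such that
$$(a_1,\dots,a_m)\in X\iff (g(a_1),\dots,g(a_m))\in X'.$$
If $D$ is distal, all definable relations of $M$ then inherit the strong Erdős–Hajnal property and the distal regularity lemma, without their definability clauses.

**Theorem A.** *There is a graph $G$ that is ω-stable, one-based and locally trace definable in a distal structure, but whose theory has no distal expansion. In fact, every NIP expansion of $\mathrm{Th}(G)$ has an infinite totally indiscernible set of imaginaries.*

This answers Tong's question for $k=1$. One might hope to obtain a characterisation by adding further obstructions. Our main theorem rules this out.

**Theorem B.** *In the Stone space of complete theories of graphs, the theories with a distal expansion form a complete analytic set. More precisely, to each tree $\tau$ on $\mathbb N$ one can assign a graph $G_\tau$ so that:*

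1. *the map $\tau\mapsto\mathrm{Th}(G_\tau)$ is Borel;*
2. *$G_\tau$ is ω-stable, one-based and locally trace definable in a distal structure;*
3. *$\mathrm{Th}(G_\tau)$ has a distal expansion if and only if $\tau$ has an infinite branch.*

Stability, NIP, distality and the strong Erdős–Hajnal property are all Borel conditions on a theory. No condition of that kind characterises the existence of a distal expansion. Nor does any countable list of countable theories that must not be interpreted, since such a condition is coanalytic.

The obstruction also occurs in structures that were not built for this purpose.

**Theorem C.** *Suppose $T$ defines, without parameters, an $\mathbb F_2$-vector space $V$, an $\mathbb F_3$-vector space $W$ and a map $e:V\to W$. Suppose there are arbitrarily large finite affine subspaces $X\subseteq V$ for which the family $(e(x))_{x\in X}$ is linearly independent. Then $T$ has no distal expansion.*

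*In particular, the Hrushovski fusion of an $\mathbb F_2$-vector space and an $\mathbb F_3$-vector space has no distal expansion. It is strongly minimal and interprets no infinite field.*

**Method.** A cyclic 2-group acts unipotently in characteristic 2, but it can act freely on the nonzero vectors of an $\mathbb F_3$-space. An NIP expansion cannot break a symmetry of the first kind (Proposition 3.2). A distal expansion must break a symmetry of the second kind once its order passes a threshold (Proposition 3.4). Tying the two symmetries together gives Theorems A and C. For Theorem B we use infinitely many thresholds and impose a satisfiability problem on them.

## 2. Conventions and quoted facts

Theories are complete and may be many-sorted. An *expansion* of $T$ is a theory containing $T$, in a larger language with the same sorts. So $T$ has a distal expansion exactly when some model of $T$ has one.

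A theory is *distal* if, whenever $(a_t)_{t\in\mathbb Q}$ is an indiscernible sequence of finite tuples and $(a_t)_{t\ne0}$ is indiscernible over a finite tuple $e$, the whole sequence is indiscernible over $e$.

**(F1)** Distal theories are NIP. Distality is preserved by naming constants and by adding imaginary sorts [Si13; ACGZ, §1]. Directly from the definition, it is also preserved by finite disjoint unions and by taking the full induced structure on a family of $\emptyset$-definable sets. Hence a structure interpretable in a distal structure has a distal expansion.

**(F2)** $T$ is distal if and only if for every $\varphi(x;y)$ there is $\psi(x;y_1,\dots,y_k)$ with the following property [CSi, Theorem 21]. For every $a$ and every finite $E$ with $|E|\ge2$, some instance of $\psi$ over $E$ holds of $a$ and implies $\mathrm{tp}_\varphi(a/E)$.

Thus distality is a Borel condition in any countable language. Closing off under $\varphi\mapsto\psi$ also shows that a countable theory with a distal expansion has one in a countable language.

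**(F3)** The theory of infinite $\mathbb F_p$-vector spaces has a distal expansion [ACGZ, §2.1]. By (F2), so does the countably infinite $\mathbb F_p$-space itself. A linear order with arbitrary unary predicates is dp-minimal, and hence distal [Si15; Si13].

**(F4)** A formula $\varphi(x;y)$ is *weakly normal* if, for some $k$, any $k$ distinct sets defined by its instances have empty intersection. A stable theory is one-based if and only if every definable set in a monster model is a Boolean combination of instances of weakly normal formulas [HP]. Every ω-categorical ω-stable theory is one-based [CHL]. See [Pi] for both facts.

**(F5)** For all $d$ and $\delta>0$ there is $m$ such that every family of VC-dimension at most $d$ in a finite probability space has a subfamily of size at most $m$ that is $\delta$-dense for the $L^2$-distance between indicator functions [Ha].

**(F6)** Every infinite structure in a given finite language is bi-interpretable with a graph, by parameter-free formulas depending only on the language [Ho, Theorem 5.5.1].

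Let $K_s$ be the field with $3^{2^s}$ elements, and let $\mathrm{sgn}_s:K_s^\times\to\{\pm1\}$ be its quadratic character. By induction, $2^{s+1}$ divides $|K_s^\times|$. A nonsquare is an odd power of a generator, so its order is divisible by $2^{s+1}$.

Every element of a proper subfield of $K_s$ is a square in $K_s$. Hence the powers of any nonsquare span $K_s$ over $\mathbb F_3$.

All colourings below have finitely many colours.

## 3. Two kinds of symmetry

Finite abelian groups carry the uniform probability measure, and $\widehat f(\chi)=\langle f,\chi\rangle$. The first lemma is a form of arithmetic regularity for bounded VC-dimension; compare [AFZ; Sk].

**Lemma 3.1.** *For all $d$ and $\varepsilon>0$ there is $R=R(d,\varepsilon)$ with the following property. Let $\mathcal F$ be a translation-invariant family of subsets of a finite abelian group $A$, of VC-dimension at most $d$. Then there is a set $\Sigma$ of at most $R$ characters such that*
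$$\sum_{\chi\notin\Sigma}|\widehat{1_X}(\chi)|^2\le\varepsilon\qquad\text{for all }X\in\mathcal F.$$

*Proof.* By (F5), choose indicator functions $f_1,\dots,f_m$, with $m=m(d,\varepsilon)$, such that each $1_X$ with $X\in\mathcal F$ is within $\varepsilon/2$ of one of them. Put $\eta=\varepsilon/(2m)$. Let $\Sigma$ consist of the characters $\chi$ with $|\widehat{f_j}(\chi)|>\eta$ for some $j$. By Parseval, $|\Sigma|\le m/\eta^2$.

Fix $X\in\mathcal F$. Put $g=\sum_{\chi\notin\Sigma}\widehat{1_X}(\chi)\chi$ and $g_a(x)=g(x-a)$. Since $\|g\|\le1$ and $X+a\in\mathcal F$,
$$\|g\|^2=\langle g_a,1_{X+a}\rangle\le\varepsilon/2+\sum_j|\langle g_a,f_j\rangle|.$$
Moreover,
$$\mathbb E_a|\langle g_a,f_j\rangle|^2=\sum_{\chi\notin\Sigma}|\widehat g(\chi)|^2|\widehat{f_j}(\chi)|^2\le\eta^2.$$
Averaging over $a$ gives $\|g\|^2\le\varepsilon/2+m\eta=\varepsilon$. ∎

### Symmetry that NIP cannot break

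For an $\mathbb F_2$-space $V$ and $n\geq 2$, define $u:V^n\to V^n$ by
$$u(v_1,\dots,v_n)=(v_1+v_2,\ v_2+v_3,\ \dots,\ v_{n-1}+v_n,\ v_n).$$

**Proposition 3.2.** *Let $V$ be an $\mathbb F_2$-space definable in an NIP structure, and let $\kappa$ be a definable colouring of $V^n$. For every sufficiently large finite subspace $A\le V$ and every $a\in V$, there is $v\in V^n$ such that $v_1\in a+A$, the vectors $v_2,\dots,v_n$ are linearly independent elements of $A$, and $\kappa(uv)=\kappa(v)$.*

*Proof.* Let $q$ be the number of colours and put $\varepsilon=1/(8nq)$. Let $\mathcal G$ be the family of all sets
$$\{x\in V:\kappa(v_1,\dots,v_{j-1},x+z,v_{j+1},\dots,v_n)=\gamma\},$$
as $j,\gamma,z$ and the $v_i$ vary. It is translation-invariant, and by NIP it has finite VC-dimension $d$.

For a finite subspace $E\le V$, apply Lemma 3.1 to the traces of $\mathcal G$ on $E$. Let $E'$ be the common kernel of the resulting characters. Its index in $E$ is at most $2^{R(d,\varepsilon)}$. For each trace $X$ and each $y\in E'$,
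$$\|1_X-1_{X+y}\|^2=\sum_\chi|1-\chi(y)|^2|\widehat{1_X}(\chi)|^2\le4\varepsilon.\tag{1}$$

Put $A_1=A$ and $A_{j+1}=A_j'$. Choose $v$ uniformly from $(a+A_1)\times A_2\times\dots\times A_n$.

Let $u_j$ be the operation that adds coordinate $j+1$ to coordinate $j$. It preserves this distribution, because $A_{j+1}\le A_j$. Conditioning on all coordinates except the $j$th and using (1), we see that $u_j$ changes the colour with probability at most $4q\varepsilon$. The map $u$ is obtained by applying $u_1,\dots,u_{n-1}$ in that order. So $\kappa(uv)=\kappa(v)$ with probability at least $1/2$.

The index of $A_n$ in $A$ is bounded independently of $A$. Hence the probability that $v_2,\dots,v_n$ are linearly dependent tends to $0$ as $|A|\to\infty$. ∎

The case $n=2$ recovers a result of Shelah and Simon [SS, §2.1], who used Ramsey theory.

**Corollary 3.3.** *If $V$ is an infinite $\mathbb F_2$-space definable in an NIP structure, then no definable function chooses an element from each two-element subset of $V$.*

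*Proof.* Otherwise, colour $(x,y)$ according to whether $x$ is the element chosen from $\{x,x+y\}$. Then $u$ changes the colour whenever $y\ne0$, contradicting Proposition 3.2. ∎

### Symmetry that distality must break

A *bundle* is a $\emptyset$-definable set $W$ partitioned into $\mathbb F_3$-vector spaces, called fibres, such that the union of their addition graphs is $\emptyset$-definable.

An *indiscernible subspace* of $W$ is an infinite subspace $H$ of a fibre, in some elementary extension, such that any two linearly independent tuples from $H$ of the same length have the same type.

A distal structure has no indiscernible subspace. Indeed, take linearly independent $(a_t)_{t\in\mathbb Q}$ in $H$. This sequence is totally indiscernible, and $e=a_0$ violates the definition of distality.

An *$s$-frame* is an injective additive map $h$ from $K_s$ into a fibre. We view it as a finite tuple indexed by $K_s$. For $\lambda\in K_s^\times$, put $h^\lambda(z)=h(\lambda z)$.

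**Proposition 3.4.** *Let $W$ be a bundle in an NIP structure, with no indiscernible subspace. Then there is $k$ such that, for every $s\ge k$, there is a $\emptyset$-definable colouring $\kappa$ of the $s$-frames satisfying*
$$\kappa(h^\lambda)\ne\kappa(h)\quad\text{for every $s$-frame $h$ and every nonsquare }\lambda\in K_s.$$

*Proof.* Let $\Delta$ be a finite set of parameter-free formulas with variables ranging over $W$. Let $\kappa_\Delta(h)$ record the truth values of all $\theta(h(z_1),\dots,h(z_r))$ with $\theta\in\Delta$ and $z_i\in K_s$.

Suppose the conclusion fails. Then for every $\Delta$ there are arbitrarily large $s$, together with an $s$-frame $h$ and a nonsquare $\lambda$, such that $\kappa_\Delta(h^\lambda)=\kappa_\Delta(h)$.

Fix $\Delta$ and take such $s,h,\lambda$. For $\theta\in\Delta$ in $r$ variables, let
$$X=\{z\in K_s^r:\ \models\theta(h(z_1),\dots,h(z_r))\},$$
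and let $\alpha$ be its density. Then $\lambda X=X$. By NIP for the formula $\theta(\bar x+\bar y)$, the translates of $X$ have VC-dimension at most some $d$ that depends only on $\Delta$.

We now use the multiplicity argument familiar from quasirandom groups [Go]. The group $\langle\lambda\rangle$ acts freely on the nontrivial characters of $K_s^r$, since a character fixed by $\mu\ne1$ is trivial on $(\mu-1)K_s^r=K_s^r$. The function $|\widehat{1_X}|$ is constant on orbits. So Parseval gives $|\widehat{1_X}(\chi)|^2\le2^{-s-1}$ for every $\chi\ne1$. By Lemma 3.1, for every $\varepsilon>0$,
$$\alpha(1-\alpha)=\sum_{\chi\ne1}|\widehat{1_X}(\chi)|^2\le\varepsilon+R(d,\varepsilon)2^{-s-1}.$$
Thus $\min(\alpha,1-\alpha)\to0$ as $s\to\infty$.

Fix $n$ and choose a uniformly random linear map $g:\mathbb F_3^n\to K_s$. It sends each linearly independent $r$-tuple to a uniformly random element of $K_s^r$. For large $s$, a union bound therefore gives an injective $g$ such that each $\theta\in\Delta$ has constant truth value on the images under $h\circ g$ of linearly independent tuples.

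Since $\Delta$ and $n$ were arbitrary, compactness gives an additive embedding of $\mathbb F_3^{(\mathbb N)}$ into a fibre whose image is an indiscernible subspace. This is a contradiction. ∎

## 4. Proof of Theorem C

Work in a model of an NIP expansion of $T$. Regard $W$ as a bundle with one fibre. We show that it has an indiscernible subspace.

Suppose not, and take $s$ and $\kappa$ from Proposition 3.4. Let $\lambda$ generate the Sylow 2-subgroup of $K_s^\times$. It is a nonsquare, and its order $n$ is a power of 2. On $V^n$ we have $(u-1)^n=0$, and hence $u^n=1$.

For $j\in\mathbb Z/n$, let $x_j(v)$ be the first coordinate of $u^jv$. Explicitly,
$$x_j(v)=\sum_{i=0}^j\binom ji v_{1+i}\qquad(0\le j<n).\tag{2}$$
Fix a nonzero linear map $\ell:K_s\to\mathbb F_3$. Define an additive map $h_v:K_s\to W$ by
$$h_v(z)=\sum_{j\in\mathbb Z/n}\ell(\lambda^{-j}z)\,e(x_j(v)).$$
Since $x_j(uv)=x_{j+1}(v)$, we have $h_{uv}(z)=h_v(\lambda z)$.

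Colour $v$ by $\kappa(h_v)$ if $h_v$ is injective, and by one extra colour otherwise. Choose a sufficiently large affine subspace $a+A$ on which the values of $e$ are linearly independent. Proposition 3.2 gives $v$ with the same colour as $uv$, where $v_1\in a+A$ and $v_2,\dots,v_n\in A$ are independent.

By (2), the $x_j(v)$ are distinct elements of $a+A$. So $h_v(z)=0$ implies $\ell(\lambda^{-j}z)=0$ for all $j$. As the powers of $\lambda$ span $K_s$, this forces $z=0$. Thus $h_v$ is a frame with $\kappa(h_v^\lambda)=\kappa(h_v)$, a contradiction. This proves the first assertion.

Hrushovski's fusion theorem [Hr; BMZ] gives a strongly minimal theory whose models carry both an $\mathbb F_2$-space structure and an $\mathbb F_3$-space structure, with
$$|X|\le\dim_{\mathbb F_2}X+\dim_{\mathbb F_3}X\qquad\text{for all finite }X.$$
Take $e$ to be the identity. If $A$ is an $\mathbb F_2$-subspace of dimension $m$, then deleting at most $m$ points leaves an $\mathbb F_3$-independent set. For large $m$ we have $2^{\lfloor m/2\rfloor}>m$. So some coset of a subspace of $A$ of dimension $\lceil m/2\rceil$ avoids the deleted points, and the first assertion applies.

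Finally, by [BMW], a field interpretable in the fusion embeds in a field interpretable in one of the two reducts. Vector spaces interpret no infinite field. ∎

## 5. Encoding a satisfiability problem

A *clause* is a nonempty finite sequence $c=(c_i)_{i<|c|}$ of natural numbers. Let $S$ be the set of clauses. A sequence $k\in\mathbb N^{\mathbb N}$ *satisfies* $c$ if
$$k_i>c_i\quad\text{for some }i<|c|.$$
A set $C\subseteq S$ is *satisfiable* if a single $k$ satisfies all its members. Every finite set is satisfiable. The set of all clauses of length one is not.

### The structures

A *$C$-structure* has sorts $V,B,I,W_0,W_1,\dots$ and the following data.

1. $V$ is an infinite $\mathbb F_2$-space. $B$ is the set of its two-element subsets, with the membership relation. The sort $I$ contains $S$, whose elements are named by constants.

2. Each $W_i$ has maps to $I$ and $B$. For $(c,b)\in I\times B$, the fibre $W_i(c,b)$ is an infinite $\mathbb F_3$-space. A single ternary relation on $W_i$ gives addition in all its fibres, so $W_i$ is a bundle.

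3. For $c\in C$, $i<|c|$ and $b\in B$, the fibre $W_i(c,b)$ contains a subgroup $L_i(c,b)$, its *line*, which is a one-dimensional $K_{c_i}$-space. For each $c,i$ and $\lambda\in K_{c_i}$, a binary relation gives multiplication by $\lambda$ on these lines.

4. For $c\in C$, a relation $\rho_c$ gives, for every $b$, a map
$$\rho_c:\prod_{i<|c|}(L_i(c,b)\setminus\{0\})\longrightarrow b$$
such that, for all nonzero scalars $\lambda_i$,
$$\rho_c((\lambda_iw_i)_i)=\rho_c((w_i)_i)\iff\prod_i\mathrm{sgn}_{c_i}(\lambda_i)=1.\tag{3}$$

The symbols in items 3 and 4 belonging to $c$ form a finite language $\mathcal L_c$. For clauses $c\notin C$ we keep these symbols and interpret them as empty. So the language does not depend on $C$. All the conditions are first-order.

Here is an explicit $C$-structure $N_C$. Let $V$ be countable and let $I=S$. Let $U$ be the additive group of $\overline{\mathbb F}_3$, and put $W_i=S\times B\times U$, with lines given by $K_{c_i}\subseteq U$. Enumerate each $b$ as $\{b^{+1},b^{-1}\}$; this enumeration is not part of the language. Set
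$$\rho_c((c,b,z_i)_i)=b^{\epsilon},\qquad \epsilon=\prod_i\mathrm{sgn}_{c_i}(z_i).$$
Write $T_C=\mathrm{Th}(N_C)$.

**Theorem 5.1.** *There is a distal structure $D$ such that, for every $C\subseteq S$:*

*(a) $T_C$ is ω-stable and one-based.*

*(b) If $C$ is not satisfiable, then in every NIP expansion of $T_C$ some $W_i$ has an indiscernible subspace.*

*(c) If $C$ is satisfiable, then $N_C$ is interpretable in $D$.*

*In particular, $T_C$ has a distal expansion if and only if $C$ is satisfiable.*

We first describe how to build isomorphisms.

**Lemma 5.2.** *Let $N,N'$ be $C$-structures all of whose fibres have one common cardinality. Any linear isomorphism $V\to V'$ and any bijection $I\to I'$ fixing $S$ extend together to an isomorphism $N\to N'$. The extension can be chosen separately over each pair $(c,b)$.*

*Proof.* No relation links fibres over different pairs. Suppose $(c,b)$ is sent to $(c',b')$. If $c\notin C$, choose arbitrary linear isomorphisms of the corresponding fibres.

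If $c\in C$, choose nonzero $w_i\in L_i(c,b)$ and $w_i'\in L_i'(c,b')$. After multiplying $w_0'$ by a nonsquare if necessary, the values of $\rho_c$ on these two tuples correspond. By (3), the maps $zw_i\mapsto zw_i'$ then respect $\rho_c$. Extend them to $\mathbb F_3$-linear isomorphisms of the fibres, and use arbitrary linear isomorphisms for $i\ge|c|$. ∎

### Proof of (a)

Let $N_0\models T_C$ be countable, and let $N_1$ be an ultrapower by a nonprincipal ultrafilter on $\mathbb N$. Then $N_1$ realises all types over $N_0$, and all its fibres have cardinality $2^{\aleph_0}$. Put $\Gamma=\mathrm{Aut}(N_1/N_0)$.

By Lemma 5.2, a linear automorphism of $V(N_1)$ fixing $V(N_0)$ and a permutation of $I(N_1)$ fixing $I(N_0)$ extend together to an element of $\Gamma$. Here we use the identity over pairs $(c,b)$ from $N_0$. So $\Gamma$ has countably many orbits on $V$ and on $I\times B$.

Within a fibre, let $E$ be the countable subspace spanned by its line, if it has one, and by its elements from $N_0$. Every linear automorphism of the fibre fixing $E$ pointwise extends by the identity to an element of $\Gamma$. These automorphisms are transitive outside $E$. So $\Gamma$ has countably many orbits on every sort, and $T_C$ is ω-stable.

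Next, take a finite $F\subseteq S$ and $m$ with $m\ge|c|$ for all $c\in F$. Consider the reduct of $N_C$ that omits the sorts $W_i$ for $i\ge m$, and omits the constant $c$ and the language $\mathcal L_c$ for $c\notin F$.

By the proof of Lemma 5.2, its automorphism group induces $\mathrm{GL}(V)\times\mathrm{Sym}(S\setminus F)$ on the sorts $V,B,I$. Independently in each fibre, it also contains the pointwise stabiliser of a finite subspace. Hence it has finitely many orbits on $n$-tuples for every $n$.

The reduct is therefore ω-categorical and ω-stable, so it is one-based. Every formula belongs to such a reduct. By (F4), $T_C$ is one-based. ∎

### Proof of (b)

Work in an NIP expansion in which no $W_i$ has an indiscernible subspace. Let $k_i$ be the threshold that Proposition 3.4 gives for $W_i$. We show that $k=(k_i)$ satisfies $C$.

Otherwise some $c\in C$ has $c_i\ge k_i$ for all $i<|c|$. Let $\kappa_i$ be the resulting colouring of the $c_i$-frames in $W_i$. Colour each nonzero $w\in L_i(c,b)$ by the $\kappa_i$-colour of the frame $z\mapsto zw$. Two vectors on the same line with the same colour then differ by a square scalar.

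Order the colours. On each line, select the nonzero vectors of the least colour that occurs there. By (3), $\rho_c$ takes a single value on the tuples of selected vectors over $b$. This defines a choice function on $B$, contradicting Corollary 3.3. ∎

### Proof of (c)

Let $D_0$ be the disjoint union of three structures: a distal expansion of $V$, a distal expansion of $U$, and the set $S$ with a linear order and predicates for all its subsets. Name all elements of $U$ and $S$. By (F1) and (F3), $D_0$ is distal.

Let $Q$ be the set of ordered pairs of distinct elements of $V$. The group $\{\pm1\}$ acts on $Q$, with $-1$ swapping the coordinates. Form $D$ by adding, for every $s$, a sort $P_s=B\times K_s^\times$. The new symbols are multiplication by each element of $K_s^\times$, and the map
$$\pi:P_s\to Q,\qquad \pi(b,\lambda)=\mathrm{sgn}_s(\lambda)\cdot(b^{+1},b^{-1}).$$
In every model of $\mathrm{Th}(D)$, the action is free and $\pi$ is onto. Also $\pi(\lambda p)=\mathrm{sgn}_s(\lambda)\pi(p)$, and $\pi$ induces a bijection from the set of orbits to $B$.

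**Claim.** *$D$ is distal.*

Work in a monster model whose $D_0$-part is also strongly homogeneous. For a finite tuple $a$, obtain $\pi a$ by applying $\pi$ to its coordinates in the new sorts. We first check that $\mathrm{tp}(a)$ is determined by the $D_0$-type of $\pi a$ and the equations $p=\lambda p'$ between new coordinates of $a$.

Suppose $a,a'$ agree on these data. Take an automorphism $\alpha$ of the $D_0$-part sending $\pi a$ to $\pi a'$. In each orbit choose a point $p$, using a coordinate of $a$ if there is one. Send it to a point over $\alpha\pi(p)$, using the corresponding coordinate of $a'$ in that case. Extending equivariantly gives an automorphism that sends $a$ to $a'$.

Now let $(a_t)_{t\in\mathbb Q}$ be indiscernible, with $(a_t)_{t\ne0}$ indiscernible over $e$. Since $D_0$ is distal, $(\pi a_t)_{t\in\mathbb Q}$ is $D_0$-indiscernible over $\pi e$. Equations within the sequence are controlled by its indiscernibility.

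It remains to consider an equation $p_t=\lambda p$, where $p_t$ is a fixed coordinate of $a_t$ and $p$ is a coordinate of $e$. If it holds for one $t$, then $\pi(p_t)=\pi(\lambda p)$ for all $t$. The indiscernible sequence $(p_t)$ then takes finitely many values, so it is constant, and the equation holds for all $t$. Thus $(a_t)$ is indiscernible over $e$. This proves the claim.

For $b\in B$, let $E_s(b)$ be the orbit of $P_s$ over $b$ with a zero adjoined. It is a one-dimensional $K_s$-space under $\lambda p+\mu p=(\lambda+\mu)p$. For fixed $s$, it is definable in $D^{eq}$ uniformly in $b$.

Suppose $k$ satisfies $C$. For each $c\in C$ choose $i(c)<|c|$ with $c_{i(c)}<k_{i(c)}$. Define a $C$-structure on $V$, $B$ and $I=S$ as follows.

- If $c\in C$ and $i=i(c)$, put $W_i(c,b)=E_{c_i}(b)\oplus U$, with line $E_{c_i}(b)$.
- In all other cases, let $W_i(c,b)$ be a copy of $U$. Its line, when one is required, is $K_{c_i}\subseteq U$.
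- Let $\rho_c((w_i)_i)$ be the first coordinate of $\big(\prod_{j\ne i(c)}\mathrm{sgn}_{c_j}(w_j)\big)\cdot\pi(w_{i(c)})$.

For fixed $i$, the first case uses only the finitely many sorts $P_s$ with $s<k_i$. Which case applies is determined by a finite partition of $S$. Hence $W_i$, its projections and its addition are definable in $D^{eq}$. Each symbol of $\mathcal L_c$ is definable using the named constants.

Condition (3) holds, so this is a countable $C$-structure with $I=S$. By Lemma 5.2 it is isomorphic to $N_C$. ∎

**Remark 5.3.** If $C$ is unsatisfiable, no NIP expansion of $T_C$ is $n$-distal in Walker's sense [Wk], for any $n$. The same holds for the theories in Theorem C.

Indeed, $n$-distality concerns elements $a_0,\dots,a_n$ assigned to $n+1$ distinct Dedekind cuts of an indiscernible sequence. It requires that if any $n$ of them can be inserted together preserving indiscernibility, then all can. In an indiscernible subspace, choose the sequence and $a_1,\dots,a_n$ jointly linearly independent, and put $a_0=a_1+\dots+a_n$. This violates the requirement.

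## 6. Passing to a finite language

We cannot simply merge the sorts $W_i$, since that would impose a single threshold on all of them. The following coding avoids this.

Let $N$ be a countable structure in a countable language, with infinitely many sorts, all nonempty. Replace functions and constants by their graphs. Fix a list $(R_n)_{n\ge2}$, depending only on the language, that contains:

- every basic relation, and equality on every sort;
- the full relation $X\times X$, infinitely often, for every sort $X$.

Arrange that the arity $r_n$ of $R_n$ satisfies $1\le r_n\le n$.

Define a countable structure $N^*$ with a permutation $\sigma$, its inverse, a unary function $f$ and a unary predicate $Z$. It has two kinds of elements.

**Points.** These form a set $Y$ with a map $\nu$ onto the disjoint union of the sorts of $N$. Every fibre of $\nu$ is infinite. Both $\sigma$ and $f$ fix all points.

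**Cycles.** For every $n$ and every $\bar y\in Y^{r_n}$ with $N\models R_n(\nu\bar y)$, add infinitely many $\sigma$-cycles of length $n^2$. Each has exactly one element $z$ in $Z$. Set $f(\sigma^{jn}z)=y_j$ for $0\le j<r_n$, and let $f$ fix the other elements of the cycle.

Call the elements moved by $f$ *ports*. Distinct ports in a cycle of length $n^2$ are at distance at least $n$.

The relation $R_n(\nu\bar y)$ is definable in $N^*$, since it says that a corresponding cycle exists. So $N^*$ interprets $N$, and every model of $\mathrm{Th}(N^*)$ interprets a model of $\mathrm{Th}(N)$. In such a model, some points may belong to no sort.

Choose a dense linear order without endpoints on $N^*$ with these properties:

**(O1)** Every fibre of $\nu$ is dense.

**(O2)** For each $(n,\bar y)$ as above and all nonempty open intervals $J_0,\dots,J_{n^2-1}$, some cycle for $(n,\bar y)$ has $\sigma^jz\in J_j$ for every $j$.

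Assigning independent uniform labels in $(0,1)$ gives such an order almost surely.

For an expansion $\widehat N$ of $N$, let $\widehat N^*$ be $N^*$ with a predicate $\varphi^\nu$ for every formula $\varphi(\bar x)$ of $\widehat N$. This predicate holds of $\bar y$ when its coordinates are points of the appropriate sorts and $\varphi(\nu\bar y)$ holds. When $\widehat N=N$, these predicates are already definable in $N^*$.

**Lemma 6.1.** *Both $\widehat N^*$ and $(\widehat N^*,<)$ eliminate quantifiers.*

*Proof.* We treat the ordered structure. For the other, omit the order conditions and keep only the requirement that new elements be distinct from old ones.

Let $g:A\to A'$ be an isomorphism between small substructures of two sufficiently saturated models. We extend $g$ to an element $x\notin A$.

Suppose first that $x$ is a point belonging to a sort. The map $g$ induces a partial elementary map between the interpreted models of $\mathrm{Th}(\widehat N)$. Extend this map to $\nu(x)$. By (O1) and saturation, the fibre over the image contains a new point in the required cut over $A'$.

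If $x$ is a point belonging to no sort, use saturation and the fact that every interval contains points of each of the infinitely many sorts.

Now suppose $x$ is not a point. Its $\sigma$-orbit $O$ is disjoint from $A$. If $O$ is infinite, the spacing of ports shows that it has at most one port, and $Z$ can hold only there. So in all cases $O$ has finitely many ports. By the preceding cases, we may assume their $f$-images lie in $A$.

If $O$ is finite, it is a cycle for some $(n,\bar y)$. By (O2) and saturation, there is a cycle for $(n,g\bar y)$ with the corresponding order type over $A'$.

Suppose $O$ is infinite. In $\widehat N^*$, every point is the $f$-image of ports both in $Z$ and outside $Z$ that have arbitrarily long port-free segments on both sides. These come from the repeated relations $X\times X$. By (O2), the elements of such a segment, including the port, can be placed in any prescribed intervals. For each segment length this is a first-order statement about all points, so it holds in every model.

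Thus every finite segment of $O$ can be copied, with the required $f$-image if it contains a port, and subject to any finitely many of the required order conditions. Saturation gives a copy of $O$ over $A'$. ∎

**Proposition 6.2.**

*(a) If $N$ has a distal expansion, so does $N^*$.*

*(b) If $N$ is ω-stable and one-based, so is $N^*$.*

*(c) For every $C$, the structure $N_C^*$ is locally trace definable in $D$.*

*Proof.* (a) Let $\widehat N$ be a distal expansion of $N$. We show that $(\widehat N^*,<)$ is distal. Take $(a_t)$ and $e$ as in the definition. By Lemma 6.1, it suffices to check indiscernibility over $e$ for each atomic formula.

All terms have one variable. So we may add the values of the finitely many relevant terms to $a_t$ and $e$, preserving the hypotheses. The predicate $Z$ is handled by indiscernibility. Equality and order are handled by distality of dense linear orders. For $\varphi^\nu$, apply $\nu$ to the coordinates that belong to a sort, and use distality of $\widehat N$.

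(b) Apply Lemma 6.1 with $\widehat N=N$, and work over a countable model. The type of a finite tuple of points is determined by its equalities, internally and with the model, by the sorts of its coordinates, and by the type of its $\nu$-image. There are countably many possibilities.

The type of any other new element is determined by the pattern of ports and $Z$ on its orbit, its position in that pattern, and the type of the finite tuple of $f$-images of the ports. Again there are countably many possibilities. So $N^*$ is ω-stable.

Every definable set is a Boolean combination of $\emptyset$-definable sets, sets $t(x_j)=a$ with $t$ a term, and preimages of definable sets of the interpreted structure under $\emptyset$-definable partial maps. The first two kinds are instances of weakly normal formulas. Taking preimages preserves weak normality. So (F4) shows that $N^*$ is one-based.

(c) It suffices to consider a parameter-free formula. By Lemma 6.1, it is equivalent to a quantifier-free formula involving finitely many terms, sorts and languages $\mathcal L_c$. Let $F$ be the finite set of relevant clauses in $C$. The formulas of $N_C$ that occur define the same relations in $N_F$. Since $F$ is satisfiable, $N_F$ is interpretable in $D$.

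Fix an injection of $N_C^*$ into the sort $S$ of $D$. Let $g(x)$ be a tuple of $D$ recording, for each relevant term $t$:

- the image of $t(x)$ under this injection, and whether $Z(t(x))$ holds;
- for each relevant sort, whether $t(x)$ is a point of that sort, and a representative of $\nu(t(x))$ if it is (a fixed default tuple otherwise).

Each atomic formula in question is the pullback under $g$ of a $D$-definable relation. Hence so is their Boolean combination. ∎

## 7. Proofs of Theorems A and B

Let $G(C)$ be the graph bi-interpretable with $N_C^*$ given by (F6). Bi-interpretations preserve ω-stability and one-basedness. Local trace definability passes to interpreted structures by choosing representatives. So, by Theorem 5.1 and Proposition 6.2, $G(C)$ is ω-stable, one-based and locally trace definable in $D$.

If $C$ is satisfiable, then $G(C)$ has a distal expansion, by Theorem 5.1(c), Proposition 6.2(a) and (F1).

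If $C$ is not satisfiable, any NIP expansion of $\mathrm{Th}(G(C))$ induces an NIP expansion of $T_C$ on the interpreted sorts. By Theorem 5.1(b), this has an indiscernible subspace. A basis of that subspace is an infinite totally indiscernible set of imaginaries, so the expansion is not distal.

Taking $C$ to be the set of all clauses of length one proves **Theorem A**.

For a tree $\tau\subseteq\mathbb N^{<\mathbb N}$, put
$$C_\tau=\{c\in S:\text{ no }t\in\tau\text{ of length }|c|\text{ has }t_i\le c_i\text{ for all }i<|c|\}.$$
Any infinite branch of $\tau$ satisfies $C_\tau$.

Conversely, suppose $k$ satisfies $C_\tau$. It does not satisfy any of its own nonempty initial segments, so none of them lies in $C_\tau$. Hence the finitely branching tree
$$\{t\in\tau:t_i\le k_i\text{ for all }i<|t|\}$$
has nodes of every length. By König's lemma, $\tau$ has an infinite branch.

Thus $G_\tau=G(C_\tau)$ has properties 2 and 3 of Theorem B.

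For property 1, note that membership of a given clause in $C_\tau$ depends on only finitely many nodes. The structure $N_C$ has a fixed universe, and its atomic diagram depends continuously on $C$. The construction of $N_C^*$ and the map from a countable structure to its theory are Borel. Finally, $\mathrm{Th}(G(C))$ is obtained from $\mathrm{Th}(N_C^*)$ by a fixed translation of sentences.

The trees with an infinite branch form a complete analytic set [Ke, 27.1]. We have given a Borel reduction of this set to the set of theories of graphs with a distal expansion.

The latter set is itself analytic. By (F2), it is the image, under restriction to the language of graphs, of the Borel set of distal theories of graphs with countably many additional relation symbols of each arity. This proves **Theorem B**. ∎
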